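\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fgon}{\operatorname{fgon}}
\newcommand{\NN}{\operatorname{N}}

\begin{document}

\begin{center}
{\bf\large Abel--N\'eron maps and the existence of pencils\\ on nodal curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\it Abstract.}
Every smooth curve of genus $g$ maps onto $\PP^1$ with degree at most $(g+3)/2$. We prove that for irreducible nodal curves the optimal bound is $2g/3+O(g^{2/3})$. Equivalently, the Abel--N\'eron map of such a curve can be injective up to degree about $2g/3$, and no further. We also construct, in every odd rank, stable curves with Brill--Noether number zero for which the Brill--Noether variety of any regular smoothing has no limit in the N\'eron model.

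{\small\tableofcontents}

\section{Introduction}

\begin{nota}{\it Problems and results.}
Let $X$ be a stable complex curve of genus $g$, realized as the closed fiber of a one-parameter smoothing with regular total space. In \cite{cner} Caporaso gave a modular description of the N\'eron model of the degree-$d$ Picard variety of the generic fiber. She proposed to base a Brill--Noether theory for $X$ on the {\it Abel--N\'eron map}, which sends an effective divisor on the smooth locus of $X$ to its class in the N\'eron model.

The first question for such a theory is that of existence. For a smooth curve, the Abel map of degree $d$ has a positive-dimensional fiber as soon as $d\geq g/2+1$. What replaces this statement for singular curves?

If $X$ is irreducible, its Abel--N\'eron map is injective exactly when $d$ is smaller than the least degree of a finite morphism $X\to\PP^1$. We call this least degree the {\it free gonality} of $X$, and denote by $\Gamma(g)$ its maximum over all irreducible nodal curves of genus $g$. Riemann--Roch gives $\Gamma(g)\leq g+1$. One cannot obtain the classical bound by specialization, because a limit of pencils may have base points at the nodes which cannot be removed.

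Our main result, Theorem~\ref{main}, is that for every $g\geq2$
$$
\Bigl\lceil\frac{2(g+1)}3\Bigr\rceil\ \leq\ \Gamma(g)\ \leq\
\min\Bigl\{\Bigl\lfloor\frac{3g}4\Bigr\rfloor+1,\ \ \frac{2g}3+10\,g^{2/3}\Bigr\}.
$$
Thus the classical existence theorem fails by an amount linear in the genus. There is nevertheless an existence theorem for all irreducible nodal curves, and its sharp constant is $2/3$ in place of $1/2$. The two bounds agree for $g\leq7$ and for $g=9,10,13$.

One may ask for less, namely that the Brill--Noether variety $W^r_d$ of the generic fiber have some limit in the N\'eron model, whatever its base points. This also fails. In Theorem~\ref{chess} we take any even integers $r+1\geq2$ and $g-d+r\geq2$ whose product is $g$, and construct a stable curve for which there is no such limit in any regular smoothing.
\end{nota}

\begin{nota}{\it Context.}
Free linear systems and non-removable base points on integral Gorenstein curves were studied by Coppens \cite{coppens}. The trigonal case was analysed by Rosa and St\"ohr \cite{RS}; the phenomenon behind our examples in genus $4$ is the one they describe. For the gonality of rational nodal curves and of binary curves see \cite{coelho}. If gonality is defined by torsion-free sheaves, or by admissible covers, the classical bound holds by properness. We know of no earlier linear gap for morphisms, nor of a general upper bound $cg$ with $c<1$.

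The existence of limits in N\'eron models is related to Baker's conjecture that the existence theorem holds for finite graphs \cite{baker}. A deduction of the conjecture along these lines was proposed in \cite{cBN}, but it is incomplete; see \cite{BJ}, and see \cite{AR}, \cite{manjunath} for the status of the problem. Theorem~\ref{chess} shows that the required limit need not exist. We do not settle Baker's conjecture, for which one suitable curve for each graph would suffice. We also leave open whether $\Gamma(g)$ always equals our lower bound, as we expect.

The lower bound is a short application of the Castelnuovo--Severi inequality, and most of the paper concerns the upper bound. Assuming that $X$ has no free pencil of degree at most $d$, we choose an extremal pencil on a partial normalization of $X$. We show that it moves in a large family, and that this forces the adjoint curve to have certain secant planes. These produce a larger pencil, which contradicts extremality.

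Several ingredients are classical. The identification of first-order deformations of a pencil $A$ with sections of $A^{\otimes2}$ is used as in \cite{AC}. Estimating the multiples of a moving divisor goes back to Castelnuovo; see \cite{accola} and \cite{AH}. Lemma~\ref{secant} is a tangent space computation in the manner of Terracini. In place of uniform position we use the linear Kneser theorem of Mirandola and Z\'emor \cite{MZ}, and the bound of Babai and Bochert on the minimal degree of a primitive group. The chains of Section~\ref{higher} are modelled on those used in the theory of limit linear series \cite{EH}.
\end{nota}

\begin{nota}{\it Summary.}
Section~\ref{abel} contains the main statement and the lower bound. Extremal pencils are introduced in Section~\ref{extremal}. Their multiples are studied in Section~\ref{multiples}, which gives the bound $3g/4$. Section~\ref{secants} relates extremality to secant planes, and Section~\ref{end} completes the proof. Section~\ref{higher} treats limits in N\'eron models and can be read independently. The appendix collects the facts we need from linear algebra and group theory.
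\end{nota}

\section{Notation and terminology}

\begin{nota}
We work over $\C$. The letter $X$ denotes a connected projective nodal curve of arithmetic genus $g\geq2$. We write $\dot X$ for its smooth locus and $\dot X^{(d)}$ for the $d$-th symmetric product of $\dot X$. For a set $S$ of nodes, $X_S$ is the normalization of $X$ at $S$.

A {\it regular smoothing} of $X$ is a proper flat family $f:\X\to\Spec\C[[t]]$ with closed fiber $X$ and with $\X$ regular. Its generic fiber is $\X_K$, and $\NN^d_f$ is the N\'eron model of $\Pic^d\X_K$. A {\it twister} is the restriction to $X$ of a line bundle $\OO_\X(E)$, with $E$ supported on $X$. The closed fiber of $\NN^d_f$ is $\Pic^dX$ modulo twisters, and each relative Picard scheme of fixed multidegree and total degree $d$ is an open subscheme of $\NN^d_f$; see \cite[Section 3]{cner}.
\end{nota}

\begin{nota}\label{notfun}
Let $X$ be irreducible, with normalization $C$. The two points of $C$ over a node $n$ are denoted by $n'$ and $n''$. For a nonconstant function $\phi:C\to\PP^1$ we set
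$$
S(\phi):=\{n:\ \phi(n')\neq\phi(n'')\}.
$$
Then $\phi$ descends to a morphism on $X_S$ if and only if $S(\phi)\subset S$. The {\it weight} of $\phi$ is $\deg\phi+\#S(\phi)$.
\end{nota}

\begin{nota}\label{classical}
We use the following standard facts.
\begin{enumerate}[(a)]
\item\label{BN} Let $C$ be smooth of genus $g_C$. Every component of the variety $G^1_d(C)$ of pencils of degree $d$ has dimension at least $2d-2-g_C$, and $G^1_d(C)$ is nonempty if this number is nonnegative \cite[Chapters IV, V]{ACGH}.
\item\label{AK} For a projective flat family of integral curves, the relative moduli space of torsion-free sheaves of rank one and degree $d$ is proper over the base \cite{AK}. On an irreducible nodal curve $X$, every such sheaf is the direct image of a line bundle of degree $d-\#S$ on some $X_S$.
\item\label{Abel} For an irreducible nodal curve $Y$, integration identifies $\Pic^0Y$ with $H^0(Y,\omega_Y)^*/H_1(\dot Y,\mathbb Z)$ \cite{rosenlicht}.
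\end{enumerate}
\end{nota}

\section{Injectivity of the Abel--N\'eron map}\label{abel}

On the closed fiber, the Abel--N\'eron map of \cite[Section 9]{cner} induces the map $\alpha^d_X$ which sends $E\in\dot X^{(d)}$ to the class of $\OO_X(E)$ in $\NN^d_f$.

\begin{defi}
The {\it free gonality} $\fgon(X)$ of an irreducible nodal curve is the least degree of a finite morphism $X\to\PP^1$. Its maximum in genus $g$ is $\Gamma(g)$.
\end{defi}

\begin{lemma}\label{inj}
Let $X$ be irreducible. Then $\alpha^d_X$ is injective if and only if $d<\fgon(X)$. Moreover $\fgon(X)\leq g+1$.
\end{lemma}

\begin{proof}
There are no nontrivial twisters. If two distinct divisors in $\dot X^{(d)}$ are equivalent, their difference is the divisor of a nonconstant function which is invertible at the nodes. This function is a morphism of degree at most $d$. Conversely, two general fibers of such a morphism, increased by the same fixed points, have the same image under $\alpha_X^d$. The last claim follows from Riemann--Roch, applied to $g+1$ smooth points.
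\end{proof}

\begin{thm}\label{main}
Let $g\geq2$.
\begin{enumerate}[(i)]
\item\label{mainlow} Some irreducible nodal curve $X$ of genus $g$ has $\fgon(X)\geq\lceil2(g+1)/3\rceil$.
\item\label{main34} Every irreducible nodal curve $X$ of genus $g$ has $\fgon(X)\leq\lfloor3g/4\rfloor+1$.
\item\label{main23} Every irreducible nodal curve $X$ of genus $g$ has $\fgon(X)\leq 2g/3+10\,g^{2/3}$.
\end{enumerate}
In particular $\Gamma(g)/g$ tends to $2/3$.
\end{thm}

\begin{proof}[Proof of (\ref{mainlow})]
Set $s=\lfloor g/3\rfloor$, and let $\pi:C\to\PP^1$ be a hyperelliptic curve of genus $g-s$. Choose $s+1$ distinct reduced fibers $\{p_i,q_i\}$ of $\pi$, for $0\leq i\leq s$. Let $X$ be obtained by gluing $q_{i-1}$ to $p_i$ for $1\leq i\leq s$. These pairs are disjoint, so $X$ is nodal of genus $g$.

Let $\phi:X\to\PP^1$ be finite of degree $e$. If $(\pi,\phi):C\to\PP^1\times\PP^1$ is birational onto its image, that image has arithmetic genus $e-1$, so $e\geq g-s+1$. Otherwise $\phi=\chi\circ\pi$ for some $\chi:\PP^1\to\PP^1$. The gluing forces $\chi$ to take the same value at the $s+1$ points $\pi(p_i)$, so $e\geq2s+2$. Hence
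$$
\fgon(X)\geq\min\{g-s+1,\ 2s+2\}.
$$
For $g=3s,\ 3s+1,\ 3s+2$ the minimum is $2s+1,\ 2s+2,\ 2s+2$ respectively. In each case it equals $\lceil2(g+1)/3\rceil$.
\end{proof}

\begin{remark}
Curves with $c\geq3$ components satisfy an upper bound of the same shape, for an elementary reason. For a component $Z$, let $g_Z$ be its arithmetic genus and $k_Z$ the number of points where it meets the rest of $X$. Since $\sum_Z(g_Z+k_Z)\leq2(g+c-1)$, some $Z$ has $g_Z+k_Z\leq2(g+2)/3$. By Riemann--Roch there is a nonzero function on $Z$ which vanishes at these $k_Z$ points and has at most $g_Z+k_Z$ poles, all in $\dot X$. Extending it by zero, we see that $\alpha^d_X$ is not injective for $d\geq2(g+2)/3$. We do not treat curves with exactly two components.
\end{remark}

\section{Extremal pencils}\label{extremal}

\begin{nota}\label{setup}
Until the end of Section~\ref{end}, the curve $X$ is irreducible and $d$ is an integer such that
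$$
2d\geq g+2\qquad\text{and}\qquad\fgon(X)>d.
$$
Our goal is to bound $d$. By \ref{inj} we have $d\leq g$. We set
$$
l:=g-d+1\geq1,\qquad \kappa:=d-2l=3d-2g-2.
$$
Thus $\kappa$ measures how far $d$ lies above $2g/3$. The Brill--Noether number is $2d-2-g=d-l-1\geq0$.
\end{nota}

\begin{lemma}\label{start}
There is a nonconstant function on $C$ of weight at most $d$.
\end{lemma}

\begin{proof}
Apply \ref{classical}(\ref{BN}) to the geometric generic fiber of a smoothing of $X$. By \ref{classical}(\ref{AK}) and semicontinuity, some $X_S$ has a line bundle of degree $d-\#S$ with two independent sections. Let $\phi$ be their ratio. A node in $S(\phi)\smallsetminus S$ is a common zero of the two sections, and each such node lowers $\deg\phi$ by at least $2$. So $\phi$ has weight at most $d$.
\end{proof}

\begin{defi}\label{defext}
Among the nonconstant functions of weight at most $d$, consider those of largest degree, say $e$. Those among them for which $\#S(\phi)$ is smallest are called {\it extremal}.
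\end{defi}

\begin{nota}\label{general}
Fix an extremal function, let $S$ be its set of nodes, and put
$$
s:=\#S,\qquad b:=d-e-s,\qquad Y:=X_S.
$$
We have $b\geq0$, and $s\geq1$ by \ref{setup}. The arithmetic genus of $Y$ is
\begin{equation}\label{genusY}
g_Y=g-s=e+b+l-1.
\end{equation}
Every morphism $Y\to\PP^1$ of degree $e$ is extremal. Let $Z$ be an irreducible component of the variety $\Hom_e(Y,\PP^1)$ of such morphisms, with its reduced structure. It is invariant under $\operatorname{PGL}_2$. From now on $\phi$ is a {\it general} point of $Z$. We put
$$
A:=\phi^*\OO(1),\qquad M:=\omega_Y\otimes A^{-2},
$$
and we define integers $\tau$ and $\sigma$ by
$$
\dim Z=\tau+2,\qquad h^0(Y,M)=b+\sigma.
$$
By Riemann--Roch and (\ref{genusY}),
\begin{equation}\label{h2A}
h^0(Y,A^2)=e-l+\sigma+2.
\end{equation}
\end{nota}

The next lemma uses a large linear system on $Y$ to restore nodes of $S$.

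\begin{lemma}\label{glue}
Let $L$ be a line bundle on $Y$, let $W\subset H^0(Y,L)$ be base point free, and let $j\geq0$.
\begin{enumerate}[(i)]
\item\label{glue1} Suppose that $j\leq s$ and $\dim W\geq j+2$. Then there is a nonconstant function $\phi'$ with $\deg\phi'=\deg L$ and $\#S(\phi')\leq s-j$.
\item\label{glue2} Suppose that $\dim W\geq s+j+2$, and that the map defined by $W$ has degree at least $m$ onto its image. Then $\fgon(X)\leq\deg L-mj$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{glue1}) Fix $j$ nodes of $S$. For general $w\in W$, let $W_w$ be the space of those $w'\in W$ for which $w'/w$ takes equal values at the two preimages of each of these nodes. It contains $w$, and it has constant dimension at least $2$ for $w$ in a dense open subset $W^\circ\subset W$.

The variety $\{(w,x)\in W^\circ\times C:\ w(x)=0\}$ is open in a vector bundle over $C$, so it is irreducible of dimension $\dim W$. The pairs for which $x$ is a base point of $W_w$ form a closed subset. This subset is proper: otherwise every element of $W_w$ would vanish on the reduced divisor of a general $w$, and $W_w$ would have dimension one. Hence it does not dominate $W^\circ$, and $W_w$ is base point free for general $w$. Take $\phi'=w'/w$ with $w'$ general in $W_w$.

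(\ref{glue2}) Choose $j$ general points on the image curve. Their span contains none of the finitely many images of the points $n',n''$, where $n$ runs over the nodes of $X$. The sections vanishing at these $j$ points form a space $W'$ of dimension at least $s+2$, with at least $mj$ base points. Choose $w\in W'$ nonzero at all the points $n',n''$. The nodes of $S$ impose at most $s$ linear conditions on $w'/w$, so there is a nonconstant such ratio, with $w'\in W'$, which descends to $X$.
\end{proof}

\begin{prop}\label{basic}
With the above notation:
\begin{enumerate}[(i)]
\item\label{b1} $h^0(Y,A)=2$;
\item\label{b2} $\tau\geq e+s-l=l+\kappa-b$;
\item\label{b3} $\sigma\geq s\geq1$ and $b<l-\sigma$;
\item\label{b4} $\tau>\sigma+\kappa$ and $e>l+\kappa$. In particular $e\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{b1}) Otherwise \ref{glue}(\ref{glue1}), with $L=A$ and $j=1$, contradicts the minimality of $s$.

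(\ref{b2}) Let $\Sigma\subset G^1_d(C)$ be the locus of pencils $(L,V)$ such that $V\to L_{n'}\oplus L_{n''}$ has zero determinant for every node $n$ of $X$. The condition at $n$ says that $n'$ or $n''$ is a base point, or that the function defined by $V$ takes equal values at $n'$ and $n''$. Each node imposes one equation. By \ref{classical}(\ref{BN}), every component of $\Sigma$ therefore has dimension at least $2d-2-g=d-l-1$.

Consider the point of $\Sigma$ with moving part $\phi$ and base divisor $\sum_{n\in S}n'+B$, where $B$ consists of $b$ general points. Let $\phi'$ be the moving part of a nearby pencil in $\Sigma$. Then $\deg\phi'\geq e$, and the base points of this pencil are close to the original ones. Every node of $S(\phi')$ lies under a base point. Hence $S(\phi')\subset S$, and $\phi'$ has weight at most $d$. Extremality gives $\deg\phi'=e$ and $S(\phi')=S$.

So the nearby pencil consists of a point of $Z$, taken modulo $\operatorname{PGL}_2$, and a base divisor $\sum_{n\in S}n'+B'$ with $\deg B'=b$. It follows that $\tau-1+b\geq d-l-1$, which is (\ref{b2}).

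(\ref{b3}) The tangent space of $Z$ at $\phi$ lies in $H^0(Y,\phi^*T_{\PP^1})=H^0(Y,A^2)$. Set $q:=e-l+\sigma$, so that this space has dimension $q+2$ by (\ref{h2A}). Then $q\geq\tau$, and (\ref{b2}) gives $\sigma\geq s$.

Suppose that $b\geq l-\sigma$, or equivalently that $2e+s-q\leq d$. We apply \ref{glue} to $W=H^0(Y,A^2)$. If $q\geq s$, part (\ref{glue2}) gives $\fgon(X)\leq2e-(q-s)\leq d$, which contradicts \ref{setup}. If $q<s$, part (\ref{glue1}) gives a function of degree $2e$ and weight at most $2e+s-q\leq d$, which contradicts the maximality of $e$.

(\ref{b4}) By (\ref{b2}) and (\ref{b3}) we have $\tau\geq l+\kappa-b>\sigma+\kappa$. Also $e=d-s-b>d-s-l+\sigma\geq d-l=l+\kappa\geq1$.
\end{proof}

\section{The multiples of an extremal pencil}\label{multiples}

\begin{nota}\label{spaces}
Let $D=x_1+\dots+x_e$ be the polar divisor of $\phi$. Since $\phi$ is general, $D$ consists of distinct points of $\dot X$. Choose a local coordinate at each $x_i$. For $j\geq0$ set
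$$
h_j:=h^0(Y,\omega_Y(-jD)),\qquad u_j:=h_j-h_{j+1}.
$$
Taking the coefficients of order $j$ at the points of $D$ maps $H^0(Y,\omega_Y(-jD))$ onto a subspace $U_j\subset\C^e$ of dimension $u_j$. From \ref{basic}(\ref{b1}), (\ref{genusY}) and the definition of $\sigma$ we get
\begin{equation}\label{values}
u_0=e-1,\qquad h_1=b+l,\qquad h_2=b+\sigma,\qquad u_1=l-\sigma.
\end{equation}

Consider the map which sends a member of $Z$ to its polar divisor. By \ref{basic}(\ref{b1}) its general fibers are orbits of the affine group, of dimension $2$. The image of its differential at $\phi$ is therefore a subspace
$$
T\subset\C^e,\qquad\dim T=\tau.
$$
The deformation $\phi/(1-t\phi)$ shows that $T$ contains a vector with no zero coordinate.
\end{nota}

\begin{nota}\label{monodromy}
Let $G$ be the monodromy group of $\phi:C\to\PP^1$, which acts transitively on $D$. Let $m$ be the smallest size greater than $1$ of a block of $G$, so that $m=e$ if $G$ is primitive. Set
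$$
k:=e/m.
$$

The spaces $T$ and $U_j$ can be formed for the fiber of $\phi$ over any general $z\in\PP^1$, by using the function $1/(\phi-z)$, and they vary algebraically with $z$. Consider their supports, the sets of coordinates which are linearly dependent on them, and the decompositions of their products described in \ref{kneser}. These data are locally constant outside a finite set of values of $z$, which does not contain $\infty$ because $\phi$ is general. Hence they are invariant under $G$. In particular, a nonzero $U_j$ contains a vector with no zero coordinate.
\end{nota}

\begin{lemma}\label{growth}
The sequence $u_j$ is nonincreasing. If $j\geq1$ and $u_j>0$, then
$$
u_{j-1}\geq\tau\qquad\text{and}\qquad u_{j-1}\geq u_j+\tau-k.
$$
\end{lemma}

\begin{proof}
Denote by $U_jT$ the span of the coordinatewise products of vectors of $U_j$ and of $T$. We claim that
\begin{equation}\label{product}
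U_jT\subset U_{j-1}\qquad\text{for }j\geq1.
\end{equation}
Let $\phi_t$ be an arc in $Z$ through $\phi$, with polar divisor $D_t=\sum x_i(t)$. The number $h_j$ is constant near the general point $\phi$. So every $\eta\in H^0(\omega_Y(-jD))$ extends to a family $\eta_t\in H^0(\omega_Y(-jD_t))$. Near $x_i$ write
$$
\eta_t=(z-x_i(t))^j\,c_i(t,z)\,dz.
$$
The derivative of $\eta_t$ at $t=0$ belongs to $H^0(\omega_Y(-(j-1)D))$. Its coefficient of order $j-1$ at $x_i$ is $-j\,\dot x_i\,c_i(0,x_i)$. This proves (\ref{product}).

Multiplication by a vector with no zero coordinate is injective. So (\ref{product}) gives $u_{j-1}\geq u_j$, and it gives $u_{j-1}\geq\tau$ if $u_j>0$.

Let $u_j>0$, and consider the finest partition of $D$ along which $U_jT$ splits as a direct sum. It is $G$-invariant. Its parts are not single points, since otherwise $U_jT=\C^e$, whereas $u_{j-1}\leq u_0=e-1$. Hence its parts have size at least $m$, and there are at most $k$ of them. The last inequality now follows from \ref{kneser}.
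\end{proof}

\begin{remark}\label{positive}
We have $h_j=\sum_{i\geq j}u_i$. Therefore $h_j>0$ implies $u_j>0$, and $u_{j+1}=0$ implies $u_j=h_j$. In particular $u_2>0$, because $h_2=b+\sigma>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{main34})]
Under the assumptions of \ref{setup}, we have just seen that $u_2>0$. Then \ref{growth} and \ref{basic} give
$$
l-\sigma=u_1\geq\tau\geq\sigma+\kappa+1.
$$
Since $\sigma\geq1$ we obtain $3\leq l-\kappa=3g+3-4d$, that is, $4d\leq3g$. The integer $d=\lfloor3g/4\rfloor+1$ satisfies $2d\geq g+2$ and $4d>3g$. So it cannot satisfy $\fgon(X)>d$.
\end{proof}

\section{Secant planes}\label{secants}

We now use the maximality of $e$ a second time. If $b$ base points are added to the pencil $\phi$, no deformation can turn any of them into moving points. We show that this restricts the linear relations among points of the curve $Y$ mapped by $M$.

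\begin{nota}\label{relations}
Let $x=(x_1,\dots,x_b)$ now denote any $b$ distinct points of $\dot Y$. A {\it relation} on $x$ is a tuple $y=(y_1,\dots,y_b)$, with $y_i$ in the fiber of $M^{-1}$ at $x_i$, such that
$$
\sum_i y_i\,w(x_i)=0\qquad\text{for all }w\in H^0(Y,M).
$$
Let $I$ be the variety of all pairs $(x,y)$ with $y$ a relation on $x$. It is defined by $b+\sigma$ equations in a variety of dimension $2b$, so its expected dimension is $b-\sigma$.
\end{nota}

\begin{lemma}\label{excess}
At every point $(x^0,y^0)$ with $y^0\neq0$, the variety $I$ has dimension at least $b-\sigma+1$.
\end{lemma}

\begin{proof}
Choose two general fibers $D'$ and $D''$ of $\phi$, disjoint from $x^0$. We identify $M$ with $\omega_Y(-D'-D'')$, and we choose disjoint coordinate discs around the points of $D'$, $D''$ and $x^0$.

For divisors $(E',E'')$ close to $(D',D'')$, integration inside these discs defines
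$$
\Phi_0(E',E''):=\int_{D'}^{E'}-\int_{D''}^{E''}\ \in\ H^0(Y,\omega_Y)^*.
$$
By \ref{classical}(\ref{Abel}), the zero set of $\Phi_0$ is the germ of the variety of pairs of linearly equivalent divisors. The pair $(D',D'')$ is a general point of the component of this variety corresponding to $Z$. So the zero set is a manifold, of dimension $\lambda$ say. Choose coordinates $(z,v)\in\C^\lambda\times\C^{2e-\lambda}$, centered at $(D',D'')$, in which it is given by $v=0$.

For $x$ close to $x^0$ and small $y\in\C^b$, set
$$
\Phi(z,v,x,y):=\Phi_0(z,v)+\sum_{i=1}^b\int_{x_i}^{x_i+y_i}.
$$
At a zero of $\Phi$, the divisor consisting of $E'$ and the points with coordinates $x_i+y_i$ is equivalent on $Y$ to $E''+\sum x_i$. This gives a morphism $Y\to\PP^1$ of degree $e+\#\{i:y_i\neq0\}$, whose weight is at most $e+b+s=d$. By the maximality of $e$,
\begin{equation}\label{noy}
\Phi(z,v,x,y)=0\quad\Longrightarrow\quad y=0.
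\end{equation}

Since $\Phi$ vanishes when $v=0$ and $y=0$, the map
$$
\Psi(t,z,v,x,y):=t^{-1}\,\Phi(z,tv,x,ty)
$$
extends holomorphically across $t=0$, for arbitrary $v$ and $y$. Writing $\operatorname{ev}_{x_i}$ for the evaluation of differentials at $x_i$, we have
\begin{equation}\label{linear}
\Psi(0,0,v,x,y)=d\Phi_0(v)+\sum_i y_i\operatorname{ev}_{x_i},
\end{equation}
where $d\Phi_0$ is taken at the origin.

The image of $d\Phi_0$ is spanned by the evaluations at the points of $D'+D''$. So it is the annihilator of $H^0(Y,M)$, of dimension $g_Y-b-\sigma$. Moreover $d\Phi_0$ kills the directions $z$. Hence the zero set $F$ of (\ref{linear}) is a bundle of affine spaces over the part of $I$ where $x$ is close to $x^0$, with fibers of dimension
$$
(2e-\lambda)-(g_Y-b-\sigma).
$$

Choose a point of $F$ over $(x^0,y^0)$. There the zero set of $\Psi$ has dimension at least $1+2e+2b-g_Y$. Because $y^0\neq0$, it is locally contained in $\{t=0\}$, by (\ref{noy}). Cutting it with $z=0$, we find that $F$ has dimension at least $1+2e+2b-g_Y-\lambda$ at the chosen point. Subtracting the dimension of the fibers leaves $b-\sigma+1$.
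\end{proof}

\begin{lemma}\label{secant}
Suppose that the relations on $x^0$ form a space of dimension at most $k$. Then each of them has fewer than $2(\sigma+k)$ nonzero entries.
\end{lemma}

\begin{proof}
Let $y^0\neq0$ be a relation on $x^0$. By \ref{excess}, the point $(x^0,y^0)$ lies on a component $I_0$ of $I$ of dimension at least $b-\sigma+1$. After reordering, let $y_1,\dots,y_p$ be the entries which do not vanish identically on $I_0$. It suffices to prove that $p<2(\sigma+k)$.

Forgetting the last $b-p$ points maps $I_0$ dominantly to an irreducible variety $J$ with $\dim J\geq p-\sigma+1$. Let $R\subset\dot Y^p$ be the closure of the image of $J$, and let $n=\dim R$. Let $P$ be the divisor given by a general point of $R$, and let $c$ be the dimension of the space of relations supported on $P$. By semicontinuity $c\leq k$. Since $\dim J\leq n+c$,
\begin{equation}\label{s1}
p-n\leq\sigma+c-1.
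\end{equation}
Put $h=h^0(M(-P))$ and $h'=h^0(M(-2P))$. Then
\begin{equation}\label{s2}
h=b+\sigma-(p-c)\geq\sigma+c.
\end{equation}

Every tangent vector to $R$ at $P$ lifts to a general point of $J$ over $P$. Differentiating $\sum y_iw(x_i)=0$, for a fixed $w\in H^0(M(-P))$, gives
$$
\sum_{i=1}^p y_i\,w'(x_i)\,\dot x_i=0.
$$
All the $y_i$ are nonzero, so these are $h-h'$ independent conditions on the tangent space of $R$. Thus
\begin{equation}\label{s3}
h-h'\leq p-n.
\end{equation}
Comparing (\ref{s1}), (\ref{s2}) and (\ref{s3}), we find $h'>0$.

Now consider the variety of pairs $(P,w)$, with $P$ in a suitable dense open subset of $R$ and $0\neq w\in H^0(M(-2P))$. It has dimension $n+h'$. Its projection to $H^0(M)$ has finite fibers, so it is an immersion at a general point. The derivative of a family of sections with double zeros along a moving divisor $P$ still vanishes on $P$. Hence the image of the differential lies in $H^0(M(-P))$, and $n+h'\leq h$.

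Together with (\ref{s3}) this gives $n\leq p-n$. So $p\leq2(p-n)\leq2(\sigma+k-1)$, by (\ref{s1}).
\end{proof}

\section{The existence theorem}\label{end}

\begin{nota}\label{large}
Suppose that Theorem~\ref{main}(\ref{main23}) fails for $X$. Then \ref{setup} holds with
$$
d=\lfloor2g/3+10\,g^{2/3}\rfloor.
$$
The inequality $d\leq g$ forces $g>1000$, and therefore
\begin{equation}\label{kappa}
\kappa>30\,g^{2/3}-5\geq27\,g^{2/3}.
\end{equation}
We shall find a relation, supported on the fiber $D$, which contradicts \ref{secant}. For this we need the monodromy group to be large.
\end{nota}

\begin{prop}\label{big}
We have $m\geq7$, $k<m$ and $2k\leq\kappa$. The stabilizer in $G$ of a block of size $m$ induces on that block a group containing the alternating group.
\end{prop}

\begin{proof}
A block of size $m$ corresponds to a factorization $\phi=\chi\circ\psi$, where $\psi:C\to C'$ is a cover of smooth curves of degree $m$. The group induced on the block is the monodromy group of $\psi$. It is primitive, by the minimality of $m$. Let $N$ be the number of branch points of $\psi$, and set
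$$
\mu:=\begin{cases}0&\text{if $C'$ has positive genus,}\\
\min\{2m+1,\ N+3\}&\text{if $C'\cong\PP^1$.}\end{cases}
$$

{\it Step 1. The functions which factor through $\psi$ contain an analytic germ $Z_1\subset Z$ at $\phi$ of codimension at most $\mu$.}

Since $\phi$ is general, the nearby covers $\phi_t$ in $Z$ have the same topological type. So the factorization extends to a holomorphic family $\psi_t:C\to C'_t$ of covers of degree $m$, each with $N$ branch points.

If $C'$ has positive genus, the subfield $\psi_t^*\C(C'_t)$ is independent of $t$, because $\C(C)$ has only countably many subfields of positive genus (de Franchis and Severi).

If $C'\cong\PP^1$, we may regard the $\psi_t$ as functions on $C$. The functions of degree $m$ depend on at most $2m+1$ parameters, namely their zeros, their poles and a scalar. Those with $N$ given branch points form finitely many orbits under $\operatorname{Aut}(C)$, a group of dimension at most $3$. So the $\psi_t$ lie in a variety of dimension at most $\mu$, and we take for $Z_1$ the fiber of $t\mapsto\psi_t$ through $\phi$.

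{\it Step 2. We have $2\mu>\kappa$.}

View $H^0(Y,A^2)$ as the space of functions on $Y$ with poles at most $2D$. Let $W$ be the subspace of those which factor through $\psi$. It contains $1$ and $\phi^2$, so it is base point free. The map it defines has degree at least $m\geq2$ onto its image. Factoring through $\psi$ is a linear condition on a function, so $W$ contains the tangent space of the reduced germ $Z_1$. By \ref{basic}(\ref{b2}),
$$
\dim W\geq\tau+2-\mu\geq s+(e-l-\mu)+2.
$$
If $2\mu\leq\kappa$, then $e-l-\mu>0$ by \ref{basic}(\ref{b4}). Lemma~\ref{glue}(\ref{glue2}) then gives
$$
\fgon(X)\leq2e-2(e-l-\mu)=2l+2\mu\leq d,
$$
which contradicts \ref{setup}.

{\it Step 3. Conclusion.}

By Step 2 the curve $C'$ is rational, and by (\ref{kappa})
$$
m>\frac\kappa4-\frac12\geq5\,g^{2/3},\qquad N>\frac\kappa2-3\geq9\,g^{2/3}.
$$
As $e\leq d\leq g$, we have $k=e/m\leq g^{1/3}/5$. This proves the numerical assertions.

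The ramification divisor of $\psi$ has degree $2g_C-2+2m<4g$. So over some branch point it has degree less than $4g/N$. The local monodromy at that point is a nontrivial permutation which moves fewer than $8g/N<g^{1/3}$ points. On the other hand $(\sqrt m-1)/2>g^{1/3}$, because $m>5g^{2/3}$ and $g>1000$. By \ref{babai}, the monodromy group of $\psi$ contains the alternating group.
\end{proof}

\begin{lemma}\label{range}
We have $\ 2(\sigma+k)<u_2\leq b-k$.
\end{lemma}

\begin{proof}
Recall from \ref{positive} that $u_2>0$. By \ref{growth}, (\ref{values}) and \ref{basic}(\ref{b2}),
\begin{equation}\label{u2}
u_2\leq u_1-\tau+k=l-\sigma-\tau+k\leq b-\sigma-\kappa+k.
\end{equation}
Since $\kappa\geq2k$, this gives the upper bound. It also gives
$$
h_3=h_2-u_2\geq2\sigma+\kappa-k>\sigma+k.
$$
By \ref{basic}(\ref{b4}) we have $\tau-k>\sigma+\kappa-k\geq\sigma+k$ as well.

If $u_4=0$ then $u_3=h_3$, by \ref{positive}. If $u_4>0$ then $u_3\geq\tau$, by \ref{growth}. In both cases $u_3>\sigma+k$. A last application of \ref{growth} yields
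$$
u_2\geq u_3+\tau-k>2(\sigma+k).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{main23})]
We continue with the assumptions of \ref{large}. By \ref{big} and \ref{wreath}, the group $G$ contains the product of the alternating groups on the $k$ blocks of a $G$-invariant partition of $D$.

The evaluations of $H^0(Y,M)$ at the points of $D$ span a space of dimension $u_2<e$. By \ref{monodromy}, the group $G$ preserves the linearly dependent subsets. Lemma~\ref{circuit} therefore gives a subset $B_0\subset D$ with
$$
u_2<\#B_0\leq u_2+k,
$$
whose evaluations span a space of dimension $u_2$ and satisfy a linear relation with all coefficients nonzero.

By \ref{range} we have $\#B_0\leq b$. Complete $B_0$ to a $b$-tuple $x^0$ by adding general points of $Y$. Since $h^0(Y,M)>b$, this creates no new relations. So the relations on $x^0$ form a space of dimension at most $k$, and one of them has $\#B_0>u_2>2(\sigma+k)$ nonzero entries. This contradicts \ref{secant}.
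\end{proof}

\section{Brill--Noether varieties with no limit in the N\'eron model}\label{higher}

Theorem~\ref{main} concerns pencils without base points at the nodes. We now allow arbitrary line bundles and higher rank. The obstruction comes from a count of parities, as in the problem of the mutilated chessboard.

\begin{lemma}\label{gadget}
There is an irreducible one-nodal curve $Q$ of genus $2$, with distinct smooth points $p$ and $q$, such that every line bundle $L$ of degree $1$ on $Q$ satisfies
$$
\sum_{j\ \mathrm{odd}}h^0\bigl(Q,L(jq-jp)\bigr)\leq1.
$$
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve with points $p,q$ such that $q-p$ has order $2$. Let $\xi$ be a function with divisor $2q-2p$. Choose two further points at which the ratio of the values of $\xi$ is not a root of unity, and glue them to obtain $Q$. For every even $j\neq0$, the bundle $\OO_Q(jq-jp)$ is nontrivial and its pull-back to $E$ is trivial.

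A line bundle of degree $1$ on $Q$ has at most one independent section. A nonzero section has exactly one zero on $E$, so it does not vanish at the node.

Suppose that $L(jq-jp)$ and $L(j'q-j'p)$ both have nonzero sections, with $j$ and $j'$ odd. Then they are of the form $\OO_Q(x)$ and $\OO_Q(x')$, with $x$ and $x'$ smooth. Their pull-backs to $E$ are isomorphic, so $x=x'$. Hence $(j-j')(q-p)$ is trivial on $Q$, and $j=j'$.
\end{proof}

\begin{thm}\label{chess}
Let $a,c\geq2$ be even, and set
$$
g=ac,\qquad r=a-1,\qquad d=g-1+a-c,
$$
so that $g-(r+1)(g-d+r)=0$. There is a stable curve $X$ of genus $g$ with the following property. For every regular smoothing $f$ and every $L\in\Pic^dX$, there is a twister $F$ with $h^0(X,L\otimes F)\leq r$.

In particular, the closure of the nonempty scheme $W^r_d(\X_K)$ in $\NN^d_f$ does not meet the closed fiber.
\end{thm}

\begin{proof}
Set $n=g/2-1$. Let $X$ be a chain of curves $Q_0,Q_1,\dots,Q_{n+1}$, in which $q_i\in Q_i$ is glued to $p_{i+1}\in Q_{i+1}$. We take $Q_0$ and $Q_{n+1}$ smooth of genus $1$, and $(Q_i,p_i,q_i)$ as in \ref{gadget} for $1\leq i\leq n$. Then $X$ is stable of genus $g$.

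The twister $\OO_\X(-Q_0-\dots-Q_i)_{|X}$ restricts to $\OO(q_i)$ on $Q_i$ and to $\OO(-p_{i+1})$ on $Q_{i+1}$. It is trivial on the other components. After twisting $L$, we may therefore assume that the bundles
$$
L_0:=L_{|Q_0}(-q_0),\qquad L_i:=L_{|Q_i}(-q_i)\quad(1\leq i\leq n),\qquad L_{n+1}:=L_{|Q_{n+1}}
$$
have degrees $0$, $1$ and $d-g+1=a-c$ respectively.

Suppose that every twist of $L$ has at least $a$ independent sections. Twist by the $j$-th power of the product of the above $n+1$ twisters, and restrict sections successively to $Q_{n+1},Q_n,\dots,Q_0$. We obtain
$$
a\leq h^0(L_0(jq_0))+\sum_{i=1}^nh^0(L_i(jq_i-jp_i))+h^0(L_{n+1}(-jp_{n+1})).
$$
For odd $j$, the first and last bundles have nonzero degree on curves of genus $1$. They contribute $\max\{j,0\}$ and $\max\{a-c-j,0\}$.

Add these inequalities over the $(a+c)/2$ odd integers $j$ with $-c<j<a$. The first and last terms each add up to $1+3+\dots+(a-1)=a^2/4$. By \ref{gadget}, each of the $n$ middle components contributes at most $1$. Hence
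$$
\frac{a(a+c)}2\leq\frac{a^2}2+n,
$$
that is, $g/2\leq n$. This is a contradiction.

For the last statement, suppose that a point of the closed fiber lies in the closure of $W^r_d(\X_K)$. By semicontinuity on the Picard schemes of fixed multidegree, every line bundle representing that point has at least $r+1$ independent sections. We have just excluded this.
\end{proof}

\section{Appendix}

\centerline{\it Products of subspaces}

\begin{nota}\label{kneser}
A subspace $V\subset\C^e$ has {\it full support} if no coordinate vanishes identically on it. In that case there is a unique finest partition of the coordinates such that $V$ is the direct sum of its projections to the parts. Let $c(V)$ be the number of parts.

The linear Kneser theorem \cite[Theorem 3.3]{MZ} states that, for subspaces $U,T\subset\C^e$ of full support,
$$
\dim UT\geq\dim U+\dim T-c(UT),
$$
where $UT$ is the span of the coordinatewise products.
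\end{nota}

\medskip
\centerline{\it Permutation groups}

\begin{nota}\label{babai}
Let a primitive permutation group of degree $m$ not contain the alternating group $A_m$. Then each of its nontrivial elements moves at least $(\sqrt m-1)/2$ points. This is due to Babai \cite{babai} for groups which are not doubly transitive. The doubly transitive case is classical and goes back to Bochert. See \cite[Sections 5.3 and 5.4]{DM}.
\end{nota}

The following two lemmas are elementary; we include their proofs.

\begin{lemma}\label{wreath}
Let $G$ be a transitive permutation group, and let $m$ be the smallest size greater than $1$ of a block. Let $\Delta_1,\dots,\Delta_k$ be a system of blocks of size $m$. Assume that $m\geq7$, that $k<m$, and that the stabilizer of $\Delta_1$ induces on it a group containing $A_m$. Then $G$ contains the product of the alternating groups of the $\Delta_i$.
\end{lemma}

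\begin{proof}
Let $G_0$ be the kernel of the action on the set of blocks. On $\Delta_i$ it induces a normal subgroup of $A_m$ or of $S_m$, of index at most $k!<m!/2$. This subgroup therefore contains $A_m$. So the commutator subgroup $G_1$ of $G_0$ is a subgroup of $A_m^k$ which surjects onto every factor, and it is normal in $G$.

A subgroup of a product of nonabelian finite simple groups which surjects onto every pair of factors is the whole product. Suppose then that $G_1$ does not surject onto some pair. By Goursat's lemma its image there is the graph of an isomorphism. As $m\geq7$, this isomorphism is induced by a bijection between the two blocks. So two distinct points have the same stabilizer in $G_1$.

Having the same stabilizer in $G_1$ is a $G$-invariant equivalence relation, and each class meets each $\Delta_i$ at most once. Its classes are thus blocks of size between $2$ and $k<m$, a contradiction.
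\end{proof}

\begin{lemma}\label{circuit}
Let $G$ act transitively on a finite set $D$, preserving a partition into $k$ blocks of size $m\geq7$. Assume that $G$ contains the product of the alternating groups of the blocks. Let $(v_x)_{x\in D}$ be vectors spanning a space of dimension $u<\#D$, and assume that $G$ preserves the collection of linearly dependent subsets of $D$.

Then there is a subset $B_0\subset D$, with $u<\#B_0\leq u+k$, whose vectors span the same space and satisfy a linear relation with all coefficients nonzero.
\end{lemma}

\begin{proof}
Call a subset {\it of type $j$} if it has exactly $j$ points in every block. By our assumptions, $G$ is transitive on pairs consisting of a subset of type $j$ and one of its points.

The set $D$ is dependent. Let $j\geq1$ be minimal such that the subsets of type $j$ are dependent, and let $B_0$ be one of them. By transitivity, every point of a subset of type $j$ lies in a minimal dependent subset of it. Hence a general relation on $B_0$ has all its coefficients nonzero.

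Let $z\notin B_0$, and replace by $z$ a point of $B_0$ in the same block. The new set has type $j$, so $v_z$ lies in the span of its other vectors. Thus $B_0$ spans the whole space. Finally, removing one point of $B_0$ from each block leaves an independent set, so $\#B_0-k\leq u$.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[AH91]{AH} D. Abramovich, J. Harris: {\it Abelian varieties and curves in $W_d(C)$.} Compositio Math. 78 (1991), 227--238.

\bibitem[Ac79]{accola} R. D. M. Accola: {\it On Castelnuovo's inequalities for algebraic curves I.} Trans. Amer. Math. Soc. 251 (1979), 357--373.

\bibitem[AK80]{AK} A. Altman, S. Kleiman: {\it Compactifying the Picard scheme.} Adv. Math. 35 (1980), 50--112.

\bibitem[AC81]{AC} E. Arbarello, M. Cornalba: {\it Su una congettura di Petri.} Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: Geometry of algebraic curves, Vol. I. Springer, 1985.

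\bibitem[AR18]{AR} S. Atanasov, D. Ranganathan: {\it A note on Brill--Noether existence for graphs of low genus.} Michigan Math. J. 67 (2018), 175--198.

\bibitem[Bab81]{babai} L. Babai: {\it On the order of uniprimitive permutation groups.} Ann. of Math. 113 (1981), 553--568.

\bibitem[Bak08]{baker} M. Baker: {\it Specialization of linear systems from curves to graphs.} Algebra Number Theory 2 (2008), 613--653.

\bibitem[BJ16]{BJ} M. Baker, D. Jensen: {\it Degeneration of linear series from the tropical point of view and applications.} In Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[C08]{cner} L. Caporaso: {\it N\'eron models and compactified Picard schemes over the moduli stack of stable curves.} Amer. J. Math. 130 (2008), 1--47.

\bibitem[C11]{cBN} L. Caporaso: {\it Algebraic and combinatorial Brill--Noether theory.} arXiv:1106.1140.

\bibitem[Coe23]{coelho} J. Coelho: {\it Gonality of curves whose normalizations are one or two copies of $\PP^1$.} arXiv:2308.00098.

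\bibitem[Cop92]{coppens} M. Coppens: {\it Free linear systems on integral Gorenstein curves.} J. Algebra 145 (1992), 209--218.

\bibitem[DM96]{DM} J. D. Dixon, B. Mortimer: Permutation groups. Graduate Texts in Math. 163, Springer, 1996.

\bibitem[EH86]{EH} D. Eisenbud, J. Harris: {\it Limit linear series: basic theory.} Invent. Math. 85 (1986), 337--371.

\bibitem[M26]{manjunath} M. Manjunath: {\it Asymptotic Brill--Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii.} arXiv:2607.15213.

\bibitem[MZ15]{MZ} D. Mirandola, G. Z\'emor: {\it Critical pairs for the product Singleton bound.} IEEE Trans. Inform. Theory 61 (2015), 4928--4937; arXiv:1501.06419.

\bibitem[RS02]{RS} R. Rosa, K.-O. St\"ohr: {\it Trigonal Gorenstein curves.} J. Pure Appl. Algebra 174 (2002), 187--205.

\bibitem[R54]{rosenlicht} M. Rosenlicht: {\it Generalized Jacobian varieties.} Ann. of Math. 59 (1954), 505--530.

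\end{thebibliography}
\end{document}
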